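\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}[section]

\def\bR{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\bB{\mathbf{B}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Stokes systems beyond Dini mean oscillation]{Gradient estimates for Stokes systems in domains beyond Dini mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a pointwise estimate for the velocity gradient and the pressure of the stationary Stokes system with measurable coefficients in a Lipschitz domain. It implies that $(Du,p)$ is continuous up to the boundary if the mean oscillations of the coefficients and data are only square Dini, provided that their oscillations in a negative norm and the flatness of the boundary are Dini. These hypotheses are strictly weaker than Dini mean oscillation of the coefficients, of the data, and of the slope of the boundary. Examples show that the exponents in our conditions on the coefficients and the boundary are optimal. We also obtain the weak type-$(1,1)$ estimate without any logarithmic condition.
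\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded Lipschitz domain. This paper concerns the Stokes system
\begin{equation}\label{stokes}
\left\{
\begin{aligned}
\cL u+\nabla p&=D_\alpha f_\alpha &&\text{in }\Omega,\\
\dv u&=g &&\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
where $\cL u=D_\alpha(A^{\alpha\beta}D_\beta u)$. The $d\times d$ matrices $A^{\alpha\beta}$ are measurable, and for some $\lambda\in(0,1]$,
$$
|A^{\alpha\beta}(x)|\le\lambda^{-1},\qquad A^{\alpha\beta}(x)\xi_\beta\cdot\xi_\alpha\ge\lambda|\xi|^2\quad\text{for all }\xi=(\xi_1,\dots,\xi_d)\in\bR^{d\times d}.
$$
We regard $A=(A^{\alpha\beta})$ as a linear map on $\bR^{d\times d}$ and $f=(f_1,\dots,f_d)$ as a matrix.

Choi and Dong \cite[Theorem 1.4]{CD} proved that solutions with zero boundary values satisfy
\begin{equation}\label{C1}
(u,p)\in C^1(\overline\Omega)^d\times C(\overline\Omega)
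\end{equation}
when $\partial\Omega$ is $C^{1,\rm Dini}$ and $A$, $f$, $g$ have Dini mean oscillation (DMO). They also proved a weak type-$(1,1)$ estimate \cite[Theorem 1.6]{CD}, assuming in addition that the moduli of $A$ and $\partial\Omega$ are $O(|\log r|^{-2})$. Their work builds on \cite{DK,DEK} for elliptic equations and on the local results in \cite{CD0}. For scalar equations, Dong, Jeon, and Vita \cite{DJV} later introduced $C^{1,\rm DMO}$ domains, whose defining functions have DMO gradients. Pointwise boundary estimates under a Dini condition on the flatness are also known for scalar equations through the maximum principle; see \cite{LWZ} and the references there. The logarithmic condition is still assumed in the sparse bounds of Saari, Wang, and Wei \cite{SWW}.

Some results outside the DMO class are available for elliptic equations and systems. Maz'ya and McOwen \cite{MM} treat scalar equations whose coefficients have a square Dini modulus of continuity at a point, and reduce differentiability there to the stability of a dynamical system. Asymptotic formulas at a boundary point, for coefficients of small oscillation, are due to Kozlov and Maz'ya \cite{KM} and Kozlov \cite{Ko}. Nguyen \cite{Ng}, following Li \cite{Li}, bounds the growth of the gradient by the exponential of the Dini integral of the $L^2$-mean oscillation. Lan \cite{La} uses Wolff potentials for coefficients in a critical Sobolev space.

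Here we show that the mean oscillation need only be \emph{square} Dini. The Dini condition itself is required only of a smaller quantity, in which the absolute value stands outside the integral, so that oscillations can cancel. For the boundary we require only a Dini condition on the distance to hyperplanes. In this way we obtain \eqref{C1} for coefficients, data, and boundaries which fail the DMO condition at every point. Moreover, $(Du,p)$ belongs to the same class as the data, and the estimate at a point uses the Dini integrals at that point only. We also remove the logarithmic condition from the weak type-$(1,1)$ estimate. To our knowledge the regularity criterion is new even in the interior, and the weak type estimate is new even for DMO coefficients in a smooth domain. Our results do not contain the criterion of \cite{MM}, nor the estimates of \cite{CD0} for coefficients which are merely measurable in one direction.

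The proof follows two oscillations of $(Du,p)$ at once, one in $L^2$ and one in a negative norm. Only the second one moves the averages of $(Du,p)$ from one scale to the next. A duality argument shows that $L^2$ oscillations enter its decay estimate only quadratically (Lemma \ref{Lmu}). The distinction between first order terms and quadratic errors is present in \cite{KM,MM}, and measuring coefficients in weak norms is familiar from homogenization. At the boundary, the extra pressure and divergence terms pointed out in \cite{CD} are kept in the principal part and frozen together with $A$.

The main theorems are stated below and proved in Section \ref{S2}. The Appendix contains the calculus rules for our oscillations and some sufficient conditions for our hypotheses.

We write $x=(x_1,x')$, $\Omega_r(x)=\Omega\cap B_r(x)$, $\bR^d_+=\{x_1>0\}$, and $B_r^+(x)=B_r(x)\cap\bR^d_+$. The average of $h$ over $E$ is $(h)_E$, and $\tilde L^q(\Omega)$ consists of the functions in $L^q(\Omega)$ with average zero. We fix $R_0\in(0,1]$ and $L\ge1$ such that, in each ball of radius $R_0$ centered on $\partial\Omega$ and after a rotation, $\Omega$ coincides with a \emph{graph domain} $\{x_1>\chi(x')\}$, where $\chi:\bR^{d-1}\to\bR$ is $L$-Lipschitz. We also fix an arbitrary $\gamma\in(0,1)$.

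\begin{definition}\label{D1}
For $x\in\overline\Omega$ and $r>0$, let $\cT(x,r)$ be the set of functions $\varphi:\Omega\to[-1,1]$ which vanish outside $B_r(x)$ and satisfy $[\varphi]_{C^\gamma(\Omega)}\le r^{-\gamma}$. For a scalar or vector-valued $h\in L^2(\Omega)$, set
\begin{align*}
\mu_h(x,r)&=\sup\Big\{r^{-d}\Big|\int_\Omega h\varphi\Big|:\ \varphi\in\cT(x,r),\ \int_\Omega\varphi=0\Big\},\\
\sigma_h(x,r)&=\Big(r^{-d}\int_{\Omega_r(x)}|h-(h)_{\Omega_r(x)}|^2\Big)^{1/2},\\
[h]_{x,r}&=\int_0^r\mu_h(x,t)\,\frac{dt}t+\Big(\int_0^r\sigma_h(x,t)^2\,\frac{dt}t\Big)^{1/2}.
\end{align*}
We say that $h$ has \emph{weak Dini oscillation} if $\sup_{x\in\overline\Omega}[h]_{x,r}\to0$ as $r\to0$.
\end{definition}

\begin{definition}\label{D2}
For $x\in\overline\Omega$ and $r>0$, set
$$
\beta(x,r)=\inf_\Pi\ \sup_{z\in\partial\Omega\cap B_r(x)}\frac{\dist(z,\Pi)}r\in[0,1],
$$
where $\Pi$ runs over all hyperplanes and the supremum over the empty set is zero. We say that $\Omega$ is \emph{Dini flat} if $\sup_{x\in\overline\Omega}\int_0^r\beta(x,t)\,dt/t\to0$ as $r\to0$.
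\end{definition}

The quantity $\mu_h$ is a version of the one underlying Wilson's intrinsic square function \cite{Wi}, and $\beta$ is the flatness number of Jones \cite{Jo}. We put
$$
\cD_h(x,r)=\int_0^r\big(\mu_h+\sigma_h^2\big)(x,t)\,\frac{dt}t,\qquad
\cD(x,r)=\cD_A(x,r)+\int_0^r\beta(x,t)\,\frac{dt}t .
$$
We call $x\in\overline\Omega$ a Lebesgue point of $h$, with value $h^*(x)$, if $r^{-d}\int_{\Omega_r(x)}|h-h^*(x)|^2\to0$ as $r\to0$.

\begin{theorem}\label{T1}
Let $F=(f,g)\in L^2(\Omega)$, and let $(u,p)\in W_0^{1,2}(\Omega)^d\times\tilde L^2(\Omega)$ be the weak solution of
\begin{equation}\label{dir}
\cL u+\nabla p=D_\alpha f_\alpha,\qquad \dv u=g-(g)_\Omega\qquad\text{in }\Omega .
\end{equation}
Write $U=(Du,p)$.
\begin{enumerate}[$(a)$]
\item If $\Omega$ is Dini flat and $A$, $f$, $g$ have weak Dini oscillation, then $U$ has weak Dini oscillation, and
$$
(u,p)\in C^1(\overline\Omega)^d\times C(\overline\Omega).
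$$
\item Without these assumptions, every $x\in\overline\Omega$ with $\cD(x,1)+[F]_{x,1}<\infty$ is a Lebesgue point of $U$, and
$$
|U^*(x)|+[U]_{x,1}\le Ce^{C\cD(x,1)}\big(\|F\|_{L^2(\Omega)}+[F]_{x,1}\big),
$$
where $C=C(d,\lambda,\gamma,\Omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
By Lemma \ref{Lex}, DMO functions have weak Dini oscillation and $C^{1,\rm DMO}$ domains are Dini flat. Hence $(a)$ contains \cite[Theorem 1.4 $(a)$]{CD}. The same lemma admits all boundaries of Besov class $B^1_{\infty,1}$.

To see that each hypothesis is strictly weaker, let
$$
h(s)=\sum_{k\ge1}k^{-a}\cos(2^ks),\qquad 1<a\le3/2 .
$$
By Lemma \ref{Lex}, $h(x_1)+\dots+h(x_d)$ has weak Dini oscillation, and the graph of a primitive of $h$ is an admissible boundary. Now take any interval of length $2\pi2^{-j}$. The terms with $k<j$ oscillate by $O(j^{-a})$ on it. The sum of the others has mean zero, and the average of its modulus is comparable to $j^{1/2-a}$, because the $L^1$ and $L^2$ norms of a lacunary series are equivalent \cite[Chapter V]{Zy}. Since $\sum j^{1/2-a}=\infty$, the Dini integral of the $L^1$-mean oscillation diverges at every point, both for $h$ and for $h(x_1)+\dots+h(x_d)$.
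\end{remark}

The hypothesis of our second theorem holds whenever $A$ and $\Omega$ are as in Theorem \ref{T1} $(a)$. In particular, it holds for all DMO coefficients and all $C^{1,\rm Dini}$ domains.

\begin{theorem}\label{T2}
Suppose that $\cD_*:=\sup_{x\in\overline\Omega}\cD(x,1)<\infty$. Let $f,g\in L^q(\Omega)$ with $1<q<\infty$, and let $(u,p)\in W_0^{1,1}(\Omega)^d\times\tilde L^1(\Omega)$ be a weak solution of \eqref{dir}. Then
\begin{equation}\label{weak11}
\big|\{x\in\Omega:|Du(x)|+|p(x)|>t\}\big|\le\frac Ct\int_\Omega(|f|+|g|)\qquad\text{for all }t>0,
\end{equation}
where $C=C(d,\lambda,\gamma,\Omega,\cD_*)$. Moreover, $\|(Du,p)\|_{L^q(\Omega)}\le C_q\|(f,g)\|_{L^q(\Omega)}$, where $C_q$ depends also on $q$.
\end{theorem}

Finally, none of the three terms $\mu_A$, $\sigma_A^2$, $\beta$ in $\cD$ can be omitted or raised to a power greater than one.

\begin{theorem}\label{T3}
Let $d=2$, and select one of the quantities $\mu_A(x,r)$, $\sigma_A(x,r)^2$, $\beta(x,r)$. There are a $C^1$ domain, continuous elliptic coefficients, and Dini continuous data with the following properties. The selected quantity is at most $C/\log(e/r)$ for $x\in\overline\Omega$ and $r\le1$. The suprema over $x$ of the other two belong to $L^1((0,1),dr/r)$. The solution of \eqref{dir} has an unbounded gradient.
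\end{theorem}

The example for $\mu_A$ is in the spirit of \cite{JMS}. The one for $\sigma_A^2$ rests on the interaction of two fast oscillations.

\section{Proofs of the main theorems}\label{S2}

\begin{notation}
In Section \ref{S21}, constants $C$ and those implicit in $\lesssim$ depend only on $d,\lambda,\gamma,L$, while $C_\kappa$ may depend also on $\kappa$. We set $\bE=\bR^{d\times d}\times\bR$, with the Euclidean inner product, and denote the inner product of matrices by a colon.
\end{notation}

\subsection{Proof of Theorem \ref{T1}}\label{S21}

Definitions \ref{D1} and \ref{D2} make sense in any graph domain $G$, including $\bR^d_+$. We also write
$$
\nu_h(x,r)=\Big(r^{-d}\int_{G\cap B_r(x)}|h|^2\Big)^{1/2}.
$$
All these quantities depend only on the part of the domain in $B_{2r}(x)$. For each $x\in\overline\Omega$, the set $\Omega$ coincides in $B_{R_0/2}(x)$ with a rotated graph domain, so statements about graph domains apply to $\Omega$ when $r\le R_0/4$. We collect the elementary properties and known results that will be used.

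\begin{enumerate}[i.]
\item We have $\mu_h\lesssim\sigma_h\le\nu_h$, and $r^{d+\gamma}\mu_h$, $r^{d/2}\sigma_h$, $r^{d/2}\nu_h$ are nondecreasing in $r$. This lets us pass between integrals in $dt/t$ and sums over geometric sequences of radii.

\item Fix $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Let $\langle h\rangle_{x,r}$ be the average of $h$ over $G$ with weight $\zeta((\cdot-x)/r)$. Then
\begin{equation}\label{mean}
\nu_{h-\langle h\rangle_{x,r}}(x,r)\lesssim\sigma_h(x,r),\qquad
r^{-d}\Big|\int_G(h-\langle h\rangle_{x,r})\varphi\Big|\lesssim\mu_h(x,r)
\end{equation}
for every $\varphi\in\cT(x,r)$. For the second inequality, subtract from $\varphi$ the multiple of the weight which has the same integral. In particular,
\begin{equation}\label{drift}
|\langle h\rangle_{x,s}-\langle h\rangle_{x,r}|\lesssim(r/s)^{d+\gamma}\mu_h(x,r),\qquad 0<s\le r.
\end{equation}

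\item If $O$ is a bounded John domain, $1<s<\infty$, and $h\in\tilde L^s(O)$, then $h=\dv\phi$ for some $\phi\in W_0^{1,s}(O)^d$ with $\|D\phi\|_{L^s}\le C\|h\|_{L^s}$. Here $C$ depends only on $d$, $s$, and the John constant \cite[Theorem 4.1]{ADM}. With the Lax--Milgram lemma, this gives the unique solvability of \eqref{dir} and the bound $\|U\|_{L^2}\le C(d,\lambda,\Omega)\|F\|_{L^2}$.

\item Let $A$ be constant, $y\in\overline{\bR^d_+}$, and $1/4\le s\le4$. If $(u,p)\in W^{1,2}\times L^2$ solves \eqref{stokes} in $B_s^+(y)$ and $u=0$ on $B_s(y)\cap\partial\bR^d_+$, then
\begin{equation}\label{schauder}
\|(Du,p)\|_{C^\gamma(B^+_{s/2}(y))}\lesssim\|(Du,p)\|_{L^2(B_s^+(y))}+\|(f,g)\|_{C^\gamma(B_s^+(y))}.
\end{equation}
This is the classical Schauder estimate in the interior and at a flat boundary; see \cite{GM} and also \cite{CD0}.
\end{enumerate}

We flatten $G=\{x_1>\chi(x')\}$ by the regularized map of Ne\v cas and of Dahlberg, Kenig, and Stein. Let $\varrho\ge0$ be a smooth even function with integral one, supported in the unit ball $B_1'$ of $\bR^{d-1}$. Put
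$$
\tilde\chi(y)=\int\chi(y'-y_1w')\varrho(w')\,dw',\qquad \Phi(y)=\big((L+1)y_1+\tilde\chi(y),\,y'\big).
$$
Then $m:=D_{y'}\tilde\chi$ and $J:=\det D\Phi=L+1+D_1\tilde\chi$ satisfy
\begin{equation}\label{Jm}
|m|\le L,\qquad 1\le J\le2L+1.
\end{equation}
The map $\Phi$ is a bijection from $\overline{\bR^d_+}$ onto $\overline G$. Both $\Phi$ and $\Phi^{-1}$ are $K$-Lipschitz, where $K=13(L+1)$. The first lemma converts flatness of the boundary into oscillation bounds for $D\Phi$.

\begin{lemma}\label{Lflat}
Let $y\in\overline{\bR^d_+}$ and $x=\Phi(y)$, and let $\beta_G$ denote the flatness of $G$. For all $r>0$,
$$
\mu_{D\Phi}(y,r)+\sigma_{D\Phi}(y,r)^2\lesssim\frac r{r+y_1}\,\beta_G\big(x,K(r+y_1)\big).
$$
\end{lemma}

\begin{proof}
Let $b(s)=s^{-1}\min_\ell\|\chi-\ell\|_{L^\infty(B'_s(y'))}$, the minimum being over affine functions. Then $b\le L$, every minimizer has $|D\ell|\le2L$, and $sb(s)$ is nondecreasing. We first check that
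\begin{equation}\label{bbeta}
b(10s)\lesssim\beta_G(x,Ks)\qquad\text{for }s\ge y_1 .
\end{equation}
The graph of $\chi$ over $\overline{B'_{10s}(y')}$ lies in $B_{Ks}(x)$. Suppose that it is within distance $10s\varepsilon$ of a hyperplane with unit normal $n$. Comparing antipodal points gives $|n'|\le L|n_1|+\varepsilon$. If $\varepsilon\le1/2$, then $|n_1|\ge1/(2L+2)$, and so $b(10s)\le(2L+2)\varepsilon$. For $\varepsilon>1/2$ the last inequality is trivial. This proves \eqref{bbeta}.

The extension $\chi\mapsto\tilde\chi$ preserves affine functions. Thus, for affine $\ell$, the function $h=\tilde\chi-\ell$ satisfies
\begin{equation}\label{ext}
|D^kh(z)|\lesssim z_1^{-k}\|\chi-\ell\|_{L^\infty(B'_{z_1}(z'))},\qquad k=0,1,2.
\end{equation}
If $r<y_1/2$, it follows that the oscillation of $D\Phi$ on $B_r(y)$ is at most $C(r/y_1)b(2y_1)$. With \eqref{bbeta}, this proves the lemma in that case.

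Let $r\ge y_1/2$. Put $\varepsilon=b(10r)$ and take the corresponding minimizer $\ell$. By \eqref{ext},
$$
|h|\lesssim\varepsilon r,\qquad|Dh|\lesssim\min\{1,\varepsilon r/z_1\}\qquad\text{in }B_{4r}^+(y).
$$
Up to a constant matrix, $D\Phi$ has first row $Dh$ and all other rows zero. Therefore
$$
\sigma_{D\Phi}(y,r)^2\lesssim\frac1r\int_0^\infty\min\{1,\varepsilon r/t\}^2\,dt\lesssim\varepsilon .
$$
Given $\varphi\in\cT(y,r)$, let $\varphi_1(z)$ be its mollification at $z$ over the ball $B_{z_1/2}(z)$. Then $\varphi_1$ vanishes outside $B^+_{4r}(y)$, $|\varphi_1|\le1$, and $|\varphi-\varphi_1|+z_1|D\varphi_1|\lesssim(z_1/r)^\gamma$. Integrating by parts in the term with $\varphi_1$, we get
$$
\Big|\int\varphi\,Dh\Big|\le\int|\varphi-\varphi_1||Dh|+\int|h||D\varphi_1|+\int_{\partial\bR^d_+}|h\varphi_1|\lesssim\varepsilon r^d .
$$
Hence $\mu_{D\Phi}(y,r)\lesssim\varepsilon$, and \eqref{bbeta} completes the proof.
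\end{proof}

Next we transform the system. Define linear maps on $\bE$ by
$$
M_0(\xi,\theta)=(A\xi+\theta I,\operatorname{tr}\xi),\qquad N(\xi,\theta)=(\xi(D\Phi)^{-1},\theta).
$$
With $U=(Du,p)$ and $F=(f,g)$, the system \eqref{stokes} says that $M_0U-F$ is orthogonal to all pairs $(D\phi,\psi)$ with $\phi\in W_0^{1,2}$ and $\psi\in L^2$. Set
\begin{equation}\label{transf}
(v,\pi)=(u,p)\circ\Phi,\qquad M=JN^\top(M_0\circ\Phi)N,\qquad H=JN^\top(F\circ\Phi).
\end{equation}
Then $V=(Dv,\pi)$ satisfies $U\circ\Phi=NV$ and, on the corresponding set $O$,
\begin{equation}\label{sys}
\int_O(MV-H)\cdot(D\phi,\psi)=0\qquad\text{for all }\phi\in W_0^{1,2}(O)^d,\ \psi\in L^2(O).
\end{equation}
For $O=B_r^+(y)$, we say that $V=(Dv,\pi)\in L^2(O)$ \emph{solves $(M,H)$ in $O$} if \eqref{sys} holds and $v=0$ on $B_r(y)\cap\partial\bR^d_+$. A computation gives
$$
M(\xi,\theta)=(\cA\xi+\theta\Gamma,\ \Gamma:\xi),\qquad
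\Gamma=J(D\Phi)^{-\top}=\begin{pmatrix}1&0\\-m^\top&JI\end{pmatrix},
$$
where $\cA$ is bounded and strongly elliptic with a constant $\lambda'=\lambda'(d,\lambda,L)$. Let $\cM$ be the set of all linear maps on $\bE$ of this form, with ellipticity constant $\lambda'$ and with $(m,J)$ as in \eqref{Jm}. It is compact, convex, and closed under transposition.

We need two consequences of iii and iv. First, a solution of $(M,H)$ in $O=B_r^+(y)$ satisfies
\begin{equation}\label{press}
\|\pi-(\pi)_O\|_{L^2(O)}\lesssim\|Dv\|_{L^2(O)}+\|H\|_{L^2(O)} .
\end{equation}
Indeed, the John constant of $\Phi(O)$ is controlled by $d$ and $K$. Apply iii there to $((\pi-(\pi)_O)/J)\circ\Phi^{-1}$, which has integral zero. Pulling back gives a test function $\phi$ with $\Gamma:D\phi=\pi-(\pi)_O$, and \eqref{press} follows.

Second, let $\bar M\in\cM$ be constant, with entries $\bar\cA$ and $\bar\Gamma$. The substitutions $v\mapsto\bar\Gamma^\top v$ and $\phi\mapsto\bar\Gamma^\top\phi$ turn $(\bar M,H)$ into a Stokes system with constant strongly elliptic coefficients. Hence \eqref{schauder} holds for it. Also, for $H=(H',H'')\in L^2(O;\bE)$ there is a unique solution $\bar TH=(Dv,\pi)$ of $(\bar M,(H',H''-(H'')_O))$ with $(v,\pi)\in W_0^{1,2}(O)^d\times\tilde L^2(O)$. The operator $\bar T$ is bounded on $L^2$. By \eqref{sys}, its adjoint $\bar T^*$ is the same operator for $\bar M^\top$.

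\medskip
In the next three lemmas, $M$ is as in \eqref{transf}, $y\in\overline{\bR^d_+}$, and $V=(Dv,\pi)$ solves $(M,H)$ in $B_r^+(y)$. Quantities written without arguments are evaluated at $(y,r)$.

The first two proofs share the following normalization. By scaling, take $r=5$. Let
$$
\bB=B_1(y)\ \text{ if }y_1\ge1\ \text{(interior case)},\qquad \bB=B_4((0,y'))\ \text{ if }y_1<1\ \text{(boundary case)}.
$$
Put $O=\bB\cap\bR^d_+$ and $O'=\frac12\bB\cap\bR^d_+$, so that $B^+_{1/2}(y)\subset O'\subset O\subset B_5^+(y)$. Fix a standard cutoff $\eta\in C_0^\infty(\frac34\bB)$ with $0\le\eta\le1$ and $\eta=1$ on $\frac12\bB$.

In the interior case let $P=\langle V\rangle_{y,5}$. In the boundary case let $P$ be $\langle V\rangle_{y,5}$ with the entries $\langle D_jv\rangle_{y,5}$, $j\ge2$, replaced by zero. These entries are $O(\mu_V)$. To see this, note that $k_j(z)=\int_{z_1}^\infty D_j\eta(s,z')\,ds$ vanishes in $\bR^d_+\setminus O$ and has integral zero over $O$. As $v=0$ on the flat boundary,
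$$
\Big|\int_O\eta D_jv\Big|=\Big|\int_Ok_jD_1v\Big|\lesssim\mu_V ,
$$
and the claim follows from \eqref{mean}.

Write $P=(\xi,\theta)$ and $w(z)=v(z)-\xi z-c$. Here $c=0$ in the boundary case, and $c$ is chosen so that $(w)_O=0$ in the interior case. Then $W=V-P=(Dw,\pi-\theta)$ solves $(M,H-MP)$ in $O$. By \eqref{mean} and the Poincar\'e inequality,
\begin{equation}\label{norm}
|P|\lesssim\nu_V,\qquad\|w\|_{L^2(O)}+\|W\|_{L^2(O)}\lesssim\sigma_V,\qquad\Big|\int_OW\varphi\Big|\lesssim\mu_V\|\varphi\|_{C^\gamma}
\end{equation}
for every $\varphi\in C^\gamma(\bR^d_+)$ vanishing outside $O$.

\begin{lemma}\label{Lsigma}
For $0<\kappa\le1/40$,
$$
\sigma_V(y,\kappa r)\le C\kappa^\gamma\sigma_V+C_\kappa(\nu_V\sigma_M+\sigma_H).
$$
\end{lemma}

\begin{proof}
We use a compactness argument in the manner of \cite{AL}. Let $C_0$ be a constant to be chosen. Suppose that, for some $\kappa$, the inequality with $C=C_0$ fails for every choice of $C_\kappa$. Then there is a sequence of normalized solutions with $\sigma_{V_k}=1$ and
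\begin{equation}\label{contra}
\sigma_{V_k}(y_k,5\kappa)>C_0\kappa^\gamma+k(\nu_{V_k}\sigma_{M_k}+\sigma_{H_k}).
\end{equation}
The left side is at most $\kappa^{-d/2}$, and $\nu_{V_k}\ge1$. Hence the $L^2$ oscillations of $M_k$ and of $H_k-M_kP_k$ tend to zero. After passing to a subsequence and translating, $O$ does not depend on $k$.

Subtracting a constant from the matrix part of $H_k-M_kP_k$ does not change \eqref{sys}. Its scalar part equals $\Gamma_k:Dw_k$, which is bounded in $L^2(O)$. Along a subsequence, therefore, $W_k$ solves $(M_k,\tilde H_k)$, where
$$
\tilde H_k\to(0,c_0),\quad M_k\to\bar M,\quad w_k\to w,\quad W_k\rightharpoonup W\qquad\text{in }L^2(O),
$$
with constants $\bar M\in\cM$ and $|c_0|\lesssim1$. Since the $M_k$ are uniformly bounded, $W$ solves $(\bar M,(0,c_0))$. By \eqref{schauder}, $[W]_{C^\gamma(O')}\lesssim1$.

The difference $W_k-W=(Dw_k',\pi_k')$, where $w_k'=w_k-w$, solves $(M_k,R_k)$ with
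$$
R_k=\tilde H_k-(0,c_0)-(M_k-\bar M)W\to0\quad\text{in }L^2(O).
$$
Testing with $(\phi,\psi)=(\eta w_k',-\eta\pi_k')$ gives
$$
\int_O\eta\,\cA_kDw_k':Dw_k'=-\int_O(\cA_kDw_k'+\pi_k'\Gamma_k):(w_k'\otimes D\eta)+\int_OR_k\cdot(D\phi,\psi)\to0 .
$$
Thus $Dw_k'\to0$ in $L^2(O')$. By \eqref{press} and $\pi_k'\rightharpoonup0$, also $\pi_k'\to0$ in $L^2(O')$. It follows that $\limsup_k\sigma_{V_k}(y_k,5\kappa)\le C_1\kappa^\gamma$, with $C_1$ independent of $\kappa$ and $C_0$. This contradicts \eqref{contra} if $C_0=2C_1$.
\end{proof}

The next estimate is the central one. It contains $\sigma_M$ only through the product $\sigma_M\sigma_V$.

\begin{lemma}\label{Lmu}
For $0<\kappa\le1/40$,
$$
\mu_V(y,\kappa r)\le C\kappa^\gamma\mu_V+C_\kappa(\nu_V\mu_M+\sigma_M\sigma_V+\mu_H).
$$
\end{lemma}

\begin{proof}
We use the normalization above and set $\bar M=\langle M\rangle_{y,5}\in\cM$. Then $W$ solves $(\bar M,\tilde H)$ in $O$, where
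$$
\tilde H=H-MP-(M-\bar M)W .
$$
Let $\Psi=(5\kappa)^{-d}\varphi\,\mathbf e$, where $\mathbf e\in\bE$ is a unit vector and $\varphi\in\cT(y,5\kappa)$ has integral zero. We have to estimate $\int V\cdot\Psi=\int W\cdot\Psi$.

\emph{Step 1: the adjoint solution.} Let $\hat V=(D\hat v,\hat\pi)=\bar T^*\Psi$. Since $\Psi$ has integral zero, $\hat V$ solves $(\bar M^\top,\Psi)$ in $O$. If $\Theta\in L^2(O;\bE)$ is constant on $B^+_{1/4}(y)$, then \eqref{schauder} gives
$$
\Big|\int_O\hat V\cdot\Theta\Big|=\Big|\int_O\Psi\cdot\bar T\Theta\Big|\lesssim\kappa^\gamma[\bar T\Theta]_{C^\gamma(B^+_{1/8}(y))}\lesssim\kappa^\gamma\|\Theta\|_{L^2(O)} .
$$
Take $\Theta=\hat V1_{O\setminus B_{1/4}(y)}$ and $\Theta=(0,\eta)$. This yields
$$
\|\hat V\|_{L^2(O\setminus B_{1/4}(y))}+\Big|\int_O\eta\hat\pi\Big|\lesssim\kappa^\gamma .
$$
We subtract from $\hat\pi$ a constant of size $O(\kappa^\gamma)$ so that $\int_O\eta\hat\pi=0$. The equation and the last estimate remain valid. Since $\hat v=0$ on $\partial O$, we also have $\|\hat v\|_{L^2(O\setminus O')}\lesssim\kappa^\gamma$. Now apply \eqref{schauder} on balls of radius $1/4$ centered in $O''=\frac34\bB\cap\bR^d_+$ to obtain
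\begin{equation}\label{adj}
\begin{aligned}
\|\hat v\|_{C^{1,\gamma}(O'')}+\|\hat\pi\|_{C^\gamma(O'')}&\le C_\kappa,\\
\|\hat v\|_{C^{1,\gamma}(O''\setminus O')}+\|\hat\pi\|_{C^\gamma(O''\setminus O')}&\lesssim\kappa^\gamma .
\end{aligned}
\end{equation}

\emph{Step 2: a duality identity.} Test the equation for $\hat V$ with $(\eta w,\eta(\pi-\theta))$, and the equation for $W$ with $(\eta\hat v,\eta\hat\pi)$. Since $\eta=1$ on the support of $\Psi$, we find
$$
\int_OW\cdot\Psi=\int_O\tilde H\cdot\big(D(\eta\hat v),\eta\hat\pi\big)-\int_O\bar MW\cdot(\hat v\otimes D\eta,0)+\int_Ow\cdot h=:I_1-I_2+I_3,
$$
where $h=(\bar\cA^\top D\hat v+\hat\pi\bar\Gamma)D\eta$.

Each component of $(D(\eta\hat v),\eta\hat\pi)$ has integral zero, vanishes outside $O$, and has $C^\gamma$ norm at most $C_\kappa$. By the definition of $\mu$, the Cauchy--Schwarz inequality, and \eqref{norm},
$$
|I_1|\le C_\kappa(\mu_H+\nu_V\mu_M+\sigma_M\sigma_V).
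$$
By \eqref{norm} and \eqref{adj}, $|I_2|\lesssim\kappa^\gamma\mu_V$ and $\|h\|_{C^\gamma}\lesssim\kappa^\gamma$.

\emph{Step 3: the term $I_3$.} We claim that $h=\dv k$ for a matrix field $k$ on $\bR^d_+$ which vanishes outside $O$ and satisfies $\|k\|_{C^\gamma}\lesssim\kappa^\gamma$. In the boundary case take
$$
k(z)=-\Big(\int_{z_1}^\infty h(s,z')\,ds\Big)\otimes e_1 .
$$
In the interior case, testing the equation for $\hat V$ with $(\eta e_i,0)$, $i=1,\dots,d$, shows that $\int_Oh=0$. The claim then follows from iii with $s=d/(1-\gamma)$ and Morrey's inequality. In both cases integration by parts produces no boundary term, and \eqref{norm} gives $|I_3|=|\int_ODw:k|\lesssim\kappa^\gamma\mu_V$.
\end{proof}

We now iterate the two estimates together.

\begin{lemma}\label{Liter}
Let $\cD_0=\cD_M(y,2r)$ and $H_0=[H]_{y,2r}$ be finite. There is $\delta=\delta(d,\lambda,\gamma,L)>0$ such that, for $0<\rho\le r$,
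\begin{align}
\nu_V(y,\rho)&\lesssim e^{C\cD_0}\big(\nu_V(y,r)+H_0\big),\label{it1}\\
[V]_{y,\rho}&\lesssim e^{C\cD_0}\Big(\big((\rho/r)^\delta+\cD_0^{1/2}\big)\nu_V(y,r)+H_0\Big).\label{it2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\kappa$ so that $C\kappa^\gamma\le1/2$ in Lemmas \ref{Lsigma} and \ref{Lmu}. Let $\mu_j,\sigma_j,\nu_j,P_j$ be the values of $\mu_V,\sigma_V,\nu_V,|\langle V\rangle|$ at $(y,\kappa^jr)$. Let $a_j,b_j,s_j,t_j$ be those of $\sigma_M,\mu_M,\sigma_H,\mu_H$, and put $\varepsilon_j=a_j^2+b_j$. Then
$$
a_j+b_j\lesssim1,\qquad\sum\varepsilon_j\lesssim\cD_0,\qquad\Big(\sum s_j^2\Big)^{1/2}+\sum t_j\lesssim H_0 .
$$
The two lemmas and \eqref{drift} give
\begin{align}
\sigma_{j+1}^2&\le\tfrac12\sigma_j^2+C(a_j^2\nu_j^2+s_j^2),\label{r1}\\
\mu_{j+1}&\le\tfrac12\mu_j+C(b_j\nu_j+a_j\sigma_j+t_j),\label{r2}\\
P_{j+1}&\le P_j+C_1\mu_j.\notag
\end{align}
Set $S_j=P_j+2C_1\mu_j$ and $Y_j=(S_j^2+\sigma_j^2)^{1/2}$. Then $\nu_j\lesssim Y_j\lesssim\nu_j$ and
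$$
S_{j+1}\le S_j+C(b_j\nu_j+a_j\sigma_j)+Ct_j .
$$
By Young's inequality applied to the cross term $a_j\sigma_jS_j$,
$$
\big(S_j+C(b_j\nu_j+a_j\sigma_j)\big)^2\le S_j^2+\tfrac12\sigma_j^2+C\varepsilon_jY_j^2 .
$$
Adding \eqref{r1} and using the triangle inequality in $\bR^2$, we obtain
$$
Y_{j+1}\le\big((1+C\varepsilon_j)Y_j^2+Cs_j^2\big)^{1/2}+Ct_j .
$$
By induction,
$$
Y_j\le\prod_{i<j}(1+C\varepsilon_i)^{1/2}\bigg(\Big(Y_0^2+C\sum_{i<j}s_i^2\Big)^{1/2}+C\sum_{i<j}t_i\bigg).
$$
Thus $\cN:=\sup_j\nu_j\lesssim e^{C\cD_0}(\nu_0+H_0)$, which implies \eqref{it1}.

Iterating \eqref{r1} and \eqref{r2} and then summing, we get for every $i\ge0$
\begin{align*}
\sum_{j\ge i}\sigma_j^2&\lesssim(2^{-i}+\cD_0)\cN^2+H_0^2,\\
\sum_{j\ge i}\mu_j&\lesssim(2^{-i}+\cD_0)\cN+\cD_0^{1/2}\Big(\sum_{j\ge0}\sigma_j^2\Big)^{1/2}+H_0 .
\end{align*}
Choose $i$ with $\kappa^{i+1}r<\rho\le\kappa^ir$, and define $\delta$ by $\kappa^\delta=2^{-1/2}$. Since powers of $1+\cD_0$ can be absorbed in the exponential, \eqref{it2} follows.
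\end{proof}

The last lemma of this subsection returns to the original variables.

\begin{lemma}\label{Lloc}
Let $x\in\overline\Omega$ and $0<\rho\le R\le\tau\le R_0/4$. Suppose that $(u,p)\in W^{1,2}\times L^2$ solves \eqref{stokes} in $\Omega_R(x)$, with $u=0$ on $\partial\Omega\cap B_R(x)$. If $E:=\cD(x,\tau)+R/\tau$ and $[F]_{x,R}$ are finite, then
\begin{equation}\label{loc}
[U]_{x,\rho}\lesssim e^{CE}\Big(\big((\rho/R)^\delta+E^{1/2}\big)(\nu_U+\nu_F)(x,R)+[F]_{x,R}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The form of the system is preserved if we rotate both the variables and $u$. We may therefore assume that $\Omega$ coincides with a graph domain $G$ in $B_{R_0/2}(x)$. Put $y=\Phi^{-1}(x)$ and $r=R/(4K)$. By Lemma \ref{Lflat},
$$
\cD_{D\Phi}(y,2r)\lesssim\int_{Ky_1}^{Ky_1+R/2}\beta_G(x,s)\,\frac{ds}s\le E .
$$
Indeed, if $Ky_1\le\tau/2$, the integral is at most $\int_0^\tau\beta(x,s)\,ds/s$. Otherwise it is at most $R/\tau$, because $\beta_G\le1$.

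The maps $M$, $N$, and $JN^\top$ are smooth functions of $(A\circ\Phi,m,J)$, and this triple ranges in a fixed compact convex set. Lemma \ref{Lcalc} $(ii)$ and $(iii)$ now give
\begin{gather*}
(\cD_M+\cD_N+\cD_{JN^\top})(y,2r)\lesssim E,\\
[H]_{y,2r}\lesssim e^{CE}\big([F]_{x,R}+E^{1/2}\nu_F(x,R)\big).
\end{gather*}
Also, $\nu_V(y,r)\lesssim\nu_U(x,R)$. Since $U\circ\Phi=NV$, the same lemma shows that for $\rho\le r/K$,
$$
[U]_{x,\rho}\lesssim e^{CE}\big([V]_{y,K\rho}+E^{1/2}\nu_V(y,K\rho)\big).
$$
For these $\rho$, \eqref{loc} follows from Lemma \ref{Liter}. The radii between $r/K$ and $R$ contribute at most $C\nu_U(x,R)$, which settles the remaining values of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} $(b)$]
Take $\rho=R=\tau$ in Lemma \ref{Lloc}. By Lemma \ref{Lcalc} $(i)$, $x$ is a Lebesgue point of $U$, and
\begin{equation}\label{point}
|U^*(x)|+\sup_{t\le R}\nu_U(x,t)+[U]_{x,R}\lesssim e^{C\cD(x,R)}\big((\nu_U+\nu_F)(x,R)+[F]_{x,R}\big).
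\end{equation}
We apply this with $R=R_0/4$ and with $g-(g)_\Omega$ in place of $g$. The $L^2$ estimate in iii controls both $\nu_U(x,R)$ and the contribution of the radii in $(R,1)$ to $[U]_{x,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} $(a)$]
Under the hypotheses, $\cD(x,1)$ and $[F]_{x,1}$ are bounded on $\overline\Omega$. By \eqref{point} and Lemma \ref{Lcalc} $(i)$, $(\nu_U+\nu_F)(x,t)$ is bounded for $x\in\overline\Omega$ and $t\le R_0/4$. Take $R=\tau^2$ and $\rho=\tau^3$ in \eqref{loc}. The right side tends to zero uniformly in $x$ as $\tau\to0$. Hence $U$ has weak Dini oscillation.

Let $x,z\in\overline\Omega$, with $t=|x-z|$ small. Averaging over $\Omega_t(x)\subset\Omega_{2t}(z)$ and using Lemma \ref{Lcalc} $(i)$, we get
$$
|U^*(x)-U^*(z)|\lesssim[U]_{x,2t}+[U]_{z,4t}.
$$
So $U^*$ is uniformly continuous on $\overline\Omega$. Since $U^*=U$ almost everywhere, \eqref{C1} holds.
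\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Here constants may depend also on $\Omega$ and $\cD_*$. Let $T:F\mapsto U$ be the solution operator of \eqref{dir} on $L^2(\Omega;\bE)$. Its adjoint $T^*$ is the solution operator for $A^\top$, which satisfies the same hypothesis as $A$.

Let $x_0\in\Omega$ and $r\le R_0/4$, and suppose that $\Psi\in L^2(\Omega;\bE)$ vanishes in $\Omega_{2r}(x_0)$. In that set $T^*\Psi$ solves the adjoint system with constant data $(0,c)$, and $|c|\lesssim|T^*\Psi|$ by the divergence equation. Applying \eqref{point} with $R=r$ at each point of $\Omega_r(x_0)$, we obtain
\begin{equation}\label{lip}
\|T^*\Psi\|_{L^\infty(\Omega_r(x_0))}\lesssim r^{-d/2}\|T^*\Psi\|_{L^2(\Omega_{2r}(x_0))}.
\end{equation}
We show that \eqref{lip} suffices, with no H\"ormander condition. As in Duong and McIntosh \cite{DM}, the averages in the Calder\'on--Zygmund decomposition are replaced by functions adapted to the operator. Here they can be chosen so that the bad parts have no tails at all.

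\emph{Step 1: $T$ is of weak type $(1,1)$.} Let $F\in L^2(\Omega;\bE)$ be extended by zero, and let $t>0$. Let $Q_j$ be the maximal dyadic cubes with $(|F|)_{Q_j}>t$, and put $\mathcal Q=\bigcup Q_j$ and $F_j=F1_{Q_j}$. Then
$$
|\mathcal Q|\le\|F\|_{L^1}/t,\qquad\|F_j\|_{L^1}\le2^dt|Q_j|,\qquad|F|\le t\ \text{ a.e. outside }\mathcal Q .
$$
We may assume that $r_j:=2\operatorname{diam}Q_j\le R_0/4$ for all $j$, since otherwise $|\Omega|\lesssim\|F\|_{L^1}/t$. Choose $x_j\in Q_j\cap\Omega$ and set $O_j=\Omega_{2r_j}(x_j)$.

Let $X_j\subset L^2(O_j;\bE)$ be the space of restrictions of the functions $T^*\Psi$ with $\Psi=0$ in $O_j$. By \eqref{lip}, the functional $Z\mapsto\int F_j\cdot Z$ has norm at most $Ct|Q_j|^{1/2}$ on $X_j$. Let $h_j\in\overline{X_j}$ represent it, and extend $h_j$ by zero. Then $\|h_j\|_{L^2}\lesssim t|Q_j|^{1/2}$, and $\int(F_j-h_j)\cdot T^*\Psi=0$ whenever $\Psi=0$ in $O_j$. In other words,
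\begin{equation}\label{notail}
T(F_j-h_j)=0\qquad\text{a.e. in }\Omega\setminus O_j .
\end{equation}

We sum the $h_j$ by the duality argument of \cite{HM}. Let $\mathbf M$ be the Hardy--Littlewood maximal operator. For $\|\phi\|_{L^2}=1$, Kolmogorov's inequality gives
$$
\sum_j\int|h_j||\phi|\lesssim t\sum_j|Q_j|\inf_{Q_j}\big(\mathbf M|\phi|^2\big)^{1/2}\le t\int_{\mathcal Q}\big(\mathbf M|\phi|^2\big)^{1/2}\lesssim t|\mathcal Q|^{1/2}.
$$
Hence $\sum h_j$ converges in $L^2$, and $\tilde F=F1_{\Omega\setminus\mathcal Q}+\sum h_j$ satisfies $\|\tilde F\|_{L^2}^2\lesssim t\|F\|_{L^1}$. By \eqref{notail}, $TF=T\tilde F$ outside $\bigcup O_j$. Therefore
$$
|\{|TF|>t\}|\le\sum_j|O_j|+t^{-2}\|T\tilde F\|_{L^2}^2\lesssim\|F\|_{L^1}/t .
$$

\emph{Step 2: conclusion.} Step 1 applies to $T^*$ as well. By interpolation and duality, $T$ extends boundedly to $L^q$ for $1<q<\infty$. By approximation, the weak type inequality holds for $F\in L^q$. It remains to show that the given solution $U=(Du,p)$ equals $TF$.

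Let $\Psi\in C_0^\infty(\Omega;\bE)$. By Theorem \ref{T1} $(b)$, $T^*\Psi=(D\hat u,\hat p)$ is bounded. Thus $(u,p)\in W_0^{1,1}\times L^1$ is an admissible test pair in the adjoint system. Also, $\hat u$ is Lipschitz and vanishes on $\partial\Omega$. Cutting off and mollifying, we find functions in $C_0^\infty(\Omega)^d$ whose gradients converge to $D\hat u$ boundedly and almost everywhere. Hence $(\hat u,\hat p)$ is an admissible test pair in \eqref{dir}. Since $p$ and $\hat p$ have mean zero,
$$
\int_\Omega U\cdot\Psi=\int_\Omega M_0U\cdot T^*\Psi=\int_\Omega F\cdot T^*\Psi=\int_\Omega TF\cdot\Psi .
$$
Thus $U=TF$, and both estimates follow.\qed

\subsection{Proof of Theorem \ref{T3}}

Put $t=\log(1/|x|)$ and $\nabla^\perp=(D_2,-D_1)$. We write $h=O_*(a)$ if $|D^kh|\le C_k|x|^{-k}a$ near the origin for every $k\ge0$. If $h=O_*(t^{-s})$ with $s>0$, then near the origin $h$ has modulus of continuity $C(\log(e/r))^{-s}$. To see this, use the bound on $h$ where $|x|\le2\sqrt r$ and the bound on $Dh$ where $|x|\ge\sqrt r$.

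Let $\ell$ be smooth away from the origin, compactly supported in $B_1$, and equal to $\log t$ near the origin. In the first two examples $\Omega=B_1$, so $\beta(x,r)\lesssim r$, and $p=0$. Let $w=\nabla^\perp(x_2^2\ell/2)$. Let $S$ be the matrix with first row $-\nabla^\perp(x_1\ell)$ and second row zero. Then $w\in W_0^{1,2}(\Omega)^2$, $\dv w=0$, $\dv S=0$, and
$$
Q:=Dw-S=O_*(1/t),\qquad m:=D_2w^1=\ell+O_*(1/t),\qquad 1/m=O_*(1).
$$
In particular, $m$ is unbounded. Below, $\xi_{i\alpha}$ is the entry of $\xi$ which corresponds to $D_\alpha u^i$.

\medskip
\noindent i. \emph{The term $\mu_A$.} Let $\eta$ be a cutoff with small support, equal to one near the origin. Put $A\xi=\xi-\eta\,\xi_{12}Q/m$, which is elliptic. Then $ADw=S+(1-\eta)Q$. So $u=w$ solves \eqref{dir} with the smooth data $f=(1-\eta)Q$ and $g=0$. Since $A-I=O_*(1/t)$, we have $\mu_A+\sigma_A\lesssim1/\log(e/r)$, as required.

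\medskip
\noindent ii. \emph{The term $\sigma_A^2$.} Choose $\theta\in C_0^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\theta(\cdot-n)^2=1$. Set $\theta_n=\theta(\log_2t-n)$ and $N_n=\exp(2^{n+3})$. Then $\theta_n=O_*(1)$ uniformly in $n$. On the support of $\theta_n$, $t$ is comparable to $2^n$ and $|x|^{-1}\le N_n^{1/4}$. All sums below are over $n\ge n_0$, with $n_0$ large. Define
\begin{gather*}
v=\sum2^{-n/2}N_n^{-1}\theta_n\sin(N_nx_1),\qquad c=2\sum2^{n/2}\theta_n\cos(N_nx_1),\qquad u=w+ve_2,\\
X=Q\sum\theta_n^2+e_2\otimes Dv-c\,(D_1u^2)\,Q,\qquad A\xi=\xi-c\,\xi_{21}Q-\xi_{12}X/m .
\end{gather*}
Since $D_2u^1=m$, the gradient of $u$ is unbounded and
$$
ADu=S+f,\qquad f=\Big(1-\sum\theta_n^2\Big)Q\in C^\infty(\overline\Omega).
$$
The $n$th term of $g=\dv u=D_2v$ is $O(2^{-n/2}N_n^{-3/4})$, and its gradient is $O(2^{-n/2}N_n^{1/4})$. Hence $g\in C^{1/2}(\overline\Omega)$, and $(u,0)$ solves \eqref{dir}.

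Expand $cD_1v$ by the product formulas for sines and cosines. Only equal or adjacent indices interact. The nonoscillating part is exactly $\sum\theta_n^2$, and it cancels the first term of $X$. Consequently $A-I$ is a sum over $n$ of boundedly many terms $h=b(x)\cos(Nx_1+\vartheta)$, where $\vartheta$ is constant, $\operatorname{supp}b\subset\operatorname{supp}\theta_n$, and
$$
N_n\le N\le2N_{n+1},\qquad|b|\lesssim2^{-n/2},\qquad|Db|\lesssim2^{-n/2}N^{1/4}.
$$
In particular, $A$ is continuous, and it is elliptic for large $n_0$. Each term satisfies $\mu_h\lesssim\sigma_h\lesssim2^{-n/2}\min\{1,Nr\}$. A translation by half a period reverses the sign of the cosine. Applying it in $\int h\varphi$ shows that
$$
\mu_h(x,r)\lesssim2^{-n/2}\big((Nr)^{-\gamma}+N^{-3/4}\big)\qquad\text{for }Nr\ge1 .
$$
Hence $\int_0^1\sup_x\mu_A(x,r)\,dr/r\lesssim\sum2^{-n/2}<\infty$. Finally, splitting the sum according to whether $N_{n+1}\le r^{-1/2}$, we get
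$$
\sigma_A(x,r)\lesssim\sum2^{-n/2}\min\{1,N_{n+1}r\}\lesssim(\log(e/r))^{-1/2}.
$$

\medskip
\noindent iii. \emph{The term $\beta$.} Take $A=I$. We work near the origin in the sector $\{x_1>-|x_2|\}$, and write $z=x_1+ix_2$. The function $h=\operatorname{Re}(z\log\log(1/z))$ is harmonic there. Since $\log\log(1/z)-\ell=\log(1-it^{-1}\arg z)$, we have
$$
k:=\frac{h-x_1\ell}{2\ell}=O_*\Big(\frac{|x|}{t\ell}\Big),\qquad\psi:=\ell\,(x_1+k)^2=x_1h+\ell k^2 .
$$
By the implicit function theorem, near the origin $\{x_1+k>0\}=\{x_1>\chi(x_2)\}$, where $|\chi^{(j)}(s)|\lesssim|s|^{1-j}/\log(1/|s|)$ for $j=0,1,2$. Let $\Omega$ be a bounded domain which agrees with this set near the origin and is smooth elsewhere. Its normal has modulus of continuity $C/\log(e/r)$, so $\beta(x,r)\lesssim1/\log(e/r)$.

With a cutoff $\eta$ as in i, let $u=\nabla^\perp(\eta\psi)$, and let $p$ be $-2\eta D_2h$ minus its mean. Then $u\in W_0^{1,2}(\Omega)^2$, because $\psi$ vanishes to second order on $\{x_1+k=0\}$. Since $\Delta\nabla^\perp(x_1h)=2\nabla D_2h$,
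$$
\Delta u+\nabla p=\dv\big(D\nabla^\perp(\eta\ell k^2)\big)+f_0,\qquad\dv u=0,
$$
where $f_0$ is bounded. The matrix $D\nabla^\perp(\eta\ell k^2)$ is $O_*(t^{-2})$, hence Dini continuous. Using the Newtonian potential, we write $f_0$ as the divergence of a H\"older continuous matrix. Finally, $D_1^2\psi=2\ell+O(1)$ near the origin, so $Du$ is unbounded.\qed

\section{Appendix}

The first lemma contains the calculus rules used in Section \ref{S21}.

\begin{lemma}\label{Lcalc}
Let $G$ be a graph domain, $x\in\overline G$, and $r>0$. Let $h$ be square integrable on bounded subsets of $G$, and let $a$ be bounded.
\begin{enumerate}[$(i)$]
\item If $[h]_{x,r}<\infty$, then $x$ is a Lebesgue point of $h$. Moreover, $\nu_{h-h^*(x)}(x,t)\lesssim[h]_{x,2t}$ for $t\le r/2$, and
$$
|h^*(x)|+\sup_{t\le r}\nu_h(x,t)\lesssim\nu_h(x,r)+[h]_{x,r}.
$$
\item Write $\cD_a=\cD_a(x,r)$. If $\Theta$ is $C^2$ near a compact convex set containing the range of $a$, then $\cD_{\Theta(a)}(x,r)\le C\cD_a$. Also,
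$$
[ah]_{x,r}\le C(1+\cD_a)\big([h]_{x,r}+\cD_a^{1/2}\nu_h(x,r)\big).
$$
The two constants depend also on $\|\Theta\|_{C^2}$ and on $\|a\|_{L^\infty}$, respectively.
\item Let $\Phi$ be the flattening map, $x=\Phi(y)$, and $\cD_J=\cD_J(y,r)$. Then
\begin{gather*}
\cD_{a\circ\Phi}(y,r)\lesssim\cD_a(x,Kr)+\cD_J,\\
[h\circ\Phi]_{y,r}\lesssim(1+\cD_J)[h]_{x,Kr},\qquad[h]_{x,r/K}\lesssim(1+\cD_J)[h\circ\Phi]_{y,r}.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ We have $\sigma_h(x,t)+\sum_{j\ge0}\mu_h(x,2^{-j}t)\lesssim[h]_{x,2t}$. By \eqref{drift}, $\langle h\rangle_{x,t}$ has a limit $h^*(x)$ as $t\to0$, and $|\langle h\rangle_{x,t}-h^*(x)|\lesssim[h]_{x,2t}$. The assertions now follow from \eqref{mean}.

$(ii)$ Fix $t\le r$, and let $\bar a$ and $\bar h$ be the averages over $G\cap B_t(x)$. Taylor's formula gives $\Theta(a)=\Theta(\bar a)+\Theta'(\bar a)(a-\bar a)+O(|a-\bar a|^2)$. Hence $\mu_{\Theta(a)}\le C(\mu_a+\sigma_a^2)$ at $(x,t)$, and clearly $\sigma_{\Theta(a)}\le C\sigma_a$. Next, the identity
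$$
ah-\bar a\bar h=\bar a(h-\bar h)+(a-\bar a)\bar h+(a-\bar a)(h-\bar h)
$$
gives
$$
\mu_{ah}\le C(\mu_h+\nu_h\mu_a+\sigma_a\sigma_h),\qquad\sigma_{ah}\le C(\sigma_h+\nu_h\sigma_a).
$$
Integrate in $t$, using $(i)$ and the Cauchy--Schwarz inequality.

$(iii)$ A change of variables gives $\sigma_{h\circ\Phi}(y,t)\lesssim\sigma_h(x,Kt)$. Let $\varphi\in\cT(y,t)$ have integral zero. Put $h_0=h-\langle h\rangle_{x,Kt}$ and $\bar J=(J)_{B_t^+(y)}$. Then
$$
\bar J\int(h\circ\Phi)\varphi=\int_Gh_0\,(\varphi\circ\Phi^{-1})+\int(h_0\circ\Phi)(\bar J-J)\varphi .
$$
Since $K^{-2\gamma}\varphi\circ\Phi^{-1}\in\cT(x,Kt)$, \eqref{mean} yields
$$
\mu_{h\circ\Phi}(y,t)\lesssim\mu_h(x,Kt)+\sigma_J(y,t)\sigma_h(x,Kt).
$$
Integration in $t$ gives the first two estimates. For the third, apply the same argument to $\Phi^{-1}$. Its Jacobian $J'=(1/J)\circ\Phi^{-1}$ satisfies $\sigma_{J'}(x,t)\lesssim\sigma_J(y,Kt)$.
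\end{proof}

The second lemma justifies Remark \ref{R1}. Let $\omega_h(x,r)$ be the average of $|h-(h)_{\Omega_r(x)}|$ over $\Omega_r(x)$. Recall that $h$ is DMO if $\sup_x\omega_h(x,r)\in L^1((0,1),dr/r)$. For a function $h$ on Euclidean space, let $h=\sum_{k\ge0}h_k$ be its Littlewood--Paley decomposition. Thus the Fourier transform of $h_k$ is supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$ for $k\ge1$, and in $\{|\xi|\le2\}$ for $k=0$. Constants may now depend on $\Omega$.

\begin{lemma}\label{Lex}
\begin{enumerate}[$(i)$]
\item We have $\mu_h\lesssim\omega_h$ and $\sigma_h^2\lesssim\|h\|_{L^\infty}\omega_h$. Every DMO function has weak Dini oscillation.
\item Let $h\in L^\infty(\bR^d)$ and $a_k=\|h_k\|_{L^\infty}$. If $\sum a_k+\sum ka_k^2<\infty$, then $h$ has weak Dini oscillation in $\Omega$.
\item Suppose that each local defining function $\chi$ of $\partial\Omega$ either has a DMO gradient or belongs to $B^1_{\infty,1}$, that is, $\sum2^k\|\chi_k\|_{L^\infty}<\infty$. Then $\Omega$ is Dini flat.
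\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The inequalities follow from the definitions. A DMO function is bounded, as one sees by summing the differences of its averages over dyadic radii.

$(ii)$ Let $r\le1$. Bernstein's inequality gives $\mu_{h_k}\lesssim\sigma_{h_k}\lesssim2^kra_k$. Extend $\varphi\in\cT(x,r)$ by zero. Since $\Omega$ is Lipschitz, $\|\varphi(\cdot+z)-\varphi\|_{L^1}\lesssim r^d(|z|/r)^\gamma$. For $k\ge1$, $h_k$ is reproduced by convolution with a Schwartz kernel of integral zero at scale $2^{-k}$. Hence
$$
\mu_h(x,r)\lesssim\sum_ka_k\min\{2^kr,(2^kr)^{-\gamma}\}.
$$
Next, take a Schwartz function $\psi$ with $|\psi|\ge1$ on $B_1$ and Fourier support in $B_1$. The Fourier supports of the functions $\psi((\cdot-x)/r)h_k$ with $2^kr\ge4$ have bounded overlap. By Plancherel's theorem,
$$
\sigma_h(x,r)^2\lesssim\Big(\sum_{2^kr<4}2^kra_k\Big)^2+\sum_{2^kr\ge4}a_k^2 .
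$$
Both bounds are independent of $x$ and belong to $L^1((0,1),dr/r)$.

$(iii)$ Let $b(r)$ be as in the proof of Lemma \ref{Lflat}. It suffices to bound $b(r)$, uniformly in the center, by a function integrable near zero with respect to $dr/r$. Suppose that $D\chi$ has mean oscillation at most $\omega(r)$ on balls of radius $r$. The kernels $w'\varrho(w')$ and $D\varrho$ have integral zero, so $|D_1\tilde\chi(t,\cdot)|+t|D_{y'}^2\tilde\chi(t,\cdot)|\lesssim\omega(t)$. Comparing $\chi$ with the affine Taylor polynomial of $\tilde\chi(r,\cdot)$ gives
$$
b(r)\lesssim\omega(r)+\frac1r\int_0^r\omega(t)\,dt .
$$
If instead $\chi\in B^1_{\infty,1}$, Bernstein's inequality gives
$$
b(r)\lesssim\sum_k2^k\|\chi_k\|_{L^\infty}\min\{2^kr,(2^kr)^{-1}\}.
$$
In both cases the right side is integrable by Fubini's theorem.
\end{proof}

\end{document}
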